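\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cPM}{\mathcal{PM}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two-Phase Navier-Stokes Equations]
{Global Existence and Convergence for the Two-Phase Navier-Stokes Equations with Surface Tension under a Flatness Condition}
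\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong solutions of the two-phase Navier-Stokes system with surface tension are considered in bounded domains of dimension two and three, with arbitrary densities and viscosities and large data. The known criterion for global existence and convergence requires a bound in the norm of the phase manifold and a uniform ball condition. It is proved that in the plane both hypotheses can be replaced by one scale invariant condition: in balls of some fixed radius the interface remains a Lipschitz graph of small slope. In three dimensions this condition and a Serrin condition give global existence, and for global solutions the Serrin condition is not needed to obtain exponential convergence to an equilibrium. No bound on the curvature is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Two immiscible, incompressible Newtonian fluids are enclosed in a bounded domain $\Omega\subset\R^n$ of class $C^3$, where $n\in\{2,3\}$. At time $t$ the first fluid occupies an open set $\Omega_1(t)\Subset\Omega$ with finitely many components, and the second occupies the connected set $\Omega_2(t)=\Omega\setminus\overline{\Omega_1(t)}$. Let $\Gamma(t)=\partial\Omega_1(t)$, let $\nu$ be its outer normal, $V$ its normal velocity, and $H=-\dv_\Gamma\nu$ its curvature. The velocity $u$, the pressure $\pi$ and the interface obey
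\begin{equation}\label{NS}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)-\dv S(u,\pi)=0,\quad \dv u&=0 &&\text{in }\Omega\setminus\Gamma(t),\\
-\jump{S(u,\pi)}\nu=\sigma H\nu,\quad \jump u=0,\quad V&=u\cdot\nu &&\text{on }\Gamma(t),\\
u&=0&&\text{on }\partial\Omega,\\
u(0)=u_0,\quad \Gamma(0)&=\Gamma_0 .
\end{aligned}
\end{equation}
Here $S(u,\pi)=2\mu E(u)-\pi I$, $E(u)$ is the symmetric gradient, and $\jump{\cdot}$ is the trace from $\Omega_2$ minus the trace from $\Omega_1$. In $\Omega_j$ the density $\rho$ and the viscosity $\mu$ equal positive constants $\rho_j$, $\mu_j$, and $\sigma>0$ is constant.

Strong solutions of \eqref{NS}, locally in time or near equilibrium, were constructed in \cite{Den,DS,PS10}, among other papers. Generalized solutions and weak-strong uniqueness are treated in \cite{Ab,FH}. Our starting point is the work of K\"ohne, Pr\"uss and Wilke \cite{KPW}. For $p>n+2$ they obtain a local semiflow on a phase manifold $\cPM$. By their Theorem 7.1, a solution with connected phases is global and converges to an equilibrium if, on its maximal interval $[0,t_*)$,
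\begin{itemize}
\item[(i)] $u(t)$ is bounded in $W^{2-2/p}_p$ and $\Gamma(t)$ is bounded in $W^{3-2/p}_p$;
\item[(ii)] $\Gamma(t)$ satisfies a uniform ball condition in $\Omega$.
\end{itemize}
Hypothesis (i) contains H\"older bounds for $\nabla u$ and for the curvature. The theorem has been carried over to several drops and to other models in \cite{PS16,SW}, under hypotheses of the same kind. We know of no weaker criterion for \eqref{NS}.

We replace (i) and (ii) by the requirement that, in balls of an arbitrary fixed radius contained in $\Omega$, the interface is a graph with Lipschitz constant at most $\delta$. The number $\delta>0$ depends only on $\Omega$ and the physical constants. This condition follows from (ii), and it allows unbounded curvature. Our main result, Theorem \ref{main}, says that for $n=2$ it implies global existence and exponential convergence in $\cPM$, with no assumption on $u$. For $n=3$ the same holds unless $t_*<\infty$ and every Serrin norm $L_\kappa(0,t_*;L_s)$, $2/\kappa+3/s=1$, $s>3$, of $u$ is infinite. For the convergence of a global solution, flatness is needed only on a sequence of time intervals of fixed length. We also obtain a continuation criterion without any geometric hypothesis.

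The closest results known to us concern a fluid bounded by a viscoelastic structure. Grandmont and Hillairet \cite{GH} and Breit \cite{Br} treat the plane case, and Breit, Mensah, Schwarzacher and Su \cite{BMSS} prove regularity in three dimensions under a Serrin condition and a $C^1$-bound for the shell. There the energy bounds two derivatives of the boundary in $L_2$. For \eqref{NS} it bounds only the area, so all regularity of $\Gamma$ must come from the interplay of capillarity and viscosity. For the inviscid one-phase problem see \cite{HLY}.

The proof couples an estimate for the acceleration, in the manner of Hoff \cite{Ho}, with a differential inequality for curvature integrals. The highest order errors are absorbed by means of a small scale invariant quantity, as in the work of Kuwert and Sch\"atzle \cite{KS} on the Willmore flow. The Serrin norm enters through the Stokes estimates of Dong and Kim \cite{DK}, applied on balls whose radii are chosen as in Hedberg's argument \cite{He}. Its removal for large times is a variant of Leray's eventual regularity \cite{Le}. Local theory and stability of equilibria are taken from \cite{KPW,SW}.

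\section{Semiflow and Local Coordinates}

\subsection{The Semiflow}
Fix $p>n+2$. The manifold $\cPM$ consists of the pairs $(u,\Gamma)$ with $\Gamma\in W^{3-2/p}_p$ and $u\in C(\bar\Omega)^n\cap W^{2-2/p}_p(\Omega\setminus\Gamma)^n$, such that $\dv u=0$, $u|_{\partial\Omega}=0$, and $\jump{\mu E(u)}\nu$ is normal. The set $\cE$ of equilibria consists of the pairs $(0,\Gamma)$ for which $\Omega_1$ is a finite union of balls with disjoint closures in $\Omega$. We use the following known facts.

\medskip\noindent
(S1) Problem \eqref{NS} generates a local semiflow on $\cPM$. The energy $\Phi=\frac12\int_\Omega\rho|u|^2+\sigma|\Gamma|$ satisfies $\Phi'=-2\int_\Omega\mu|E(u)|^2$, and for $t>0$ the interface is analytic in space and time \cite[Theorems 4.3, 5.1, Proposition 5.2]{KPW}.

\smallskip\noindent
(S2) Let $\frac12+\frac{n+2}{2p}<\vartheta<1$. Suppose that a subset of $\cPM$ satisfies a uniform ball condition and is relatively compact in $W_p^{2\vartheta-2/p}\times W_p^{2+\vartheta-2/p}$. Then the solutions starting there exist on a common interval $[0,\tau_0]$, $\tau_0>0$, and their values at $\tau_0$ form a relatively compact subset of $\cPM$ \cite[Corollary 4.4 and proof of Theorem 7.1]{KPW}.

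\smallskip\noindent
(S3) If a global solution has an $\omega$-limit point in $\cPM$, it converges exponentially in $\cPM$ to a point of $\cE$. Indeed, $\Phi$ is a strict Ljapunov functional, and solutions starting near a point of $\cE$ converge exponentially. See \cite[Theorem 6.3]{KPW} for one ball and \cite{SW} for several.

\medskip
We write $H^k=W^k_2$ and $\|\cdot\|_q$ for $L_q$-norms. Norms of derivatives in $\Omega$ are taken phase by phase. Since $n\le3$, Sobolev embedding with $\vartheta$ near its lower bound shows that (S2) applies to sets which satisfy a uniform ball condition and are bounded in $H^3\times H^4$.

The parameter trick behind (S1) also shows that, after a Hanzawa transform, $(u,\pi)$ is smooth in $t>0$ with values in $W^2_p\times W^1_p$; cf.\ \cite[Section 9.4]{PS16}. By elliptic regularity, $(u,\pi)$ and its time derivatives are then smooth up to $\Gamma$ from both sides and of class $W^3_p\times W^2_p$ near $\partial\Omega$. This justifies the computations below, all of which take place at positive times. We normalize $\int_\Omega\pi=0$ and put
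$$D_t=\partial_t+u\cdot\nabla,\qquad a=D_tu,\qquad \dot a=D_ta,\qquad\dot\pi=D_t\pi .$$
As $D_t$ is tangent to the moving interface, $a$ and $\dot a$ belong to $H^1_0(\Omega)^n$.

\subsection{Flatness}
\begin{definition}
Let $\delta,r\in(0,1]$. The interface $\Gamma$ is \emph{$(\delta,r)$-flat} if for each $x\in\Gamma$ we have $B_r(x)\subset\Omega$ and, in suitable orthonormal coordinates $y=(y',y_n)$ centered at $x$,
$$\Omega_1\cap B_r(x)=\{y\in B_r(0):y_n<\gamma(y')\},$$
where $\gamma:\R^{n-1}\to\R$ has Lipschitz constant at most $\delta$.
\end{definition}

A uniform ball condition implies, for every $\delta$, uniform $(\delta,r)$-flatness with some $r>0$.

\emph{Constants.} Positive constants $C,c$ depend only on $\Omega,\rho_j,\mu_j,\sigma$. Constants $K$ may depend in addition on $r$, on the initial energy, and on an exponent $s\in(n,\infty]$, with which we associate
$$\frac1m=\frac12-\frac1s,\qquad \frac2\kappa+\frac ns=1 .$$
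In particular $\|u\|_2\le K$. No constant depends on $\delta$. We assume $\delta\le c$ and lower this threshold finitely many times. Until the end of Section \ref{sect-curv} we consider a solution at a fixed time at which $\Gamma$ is $(\delta,r)$-flat.

\subsection{Transformation to a Flat Interface}
Let $\ell=r/100$, $Q=(-10\ell,10\ell)^n$ and $Q'=(-10\ell,10\ell)^{n-1}$. Choose a maximal $\ell$-separated set $\{x_i\}\subset\Gamma$, with graph functions $\gamma_i$. It has at most $K$ points, and the balls $B_r(x_i)$ have overlap at most $C$. Choose $\zeta_i\in C_c^\infty(B_{4\ell}(x_i))$ with $|\nabla^j\zeta_i|\le C\ell^{-j}$ and $\sum\zeta_i^2\le1$, with equality where ${\rm dist}(\cdot,\Gamma)\le\ell$.

Extend $\gamma_i|_{Q'}$ to $h_i\in C_c^\infty(2Q')$ by the rescaled version of a fixed extension operator which is bounded in $W^1_\infty$ and in all Sobolev spaces $H^\alpha$, $\alpha\ge0$. With a standard mollifier $\eta$ on $\R^{n-1}$ set
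$$\tilde h_i(y)=\int h_i(y'+y_n\xi)\eta(\xi)\,d\xi,\qquad\Theta_i(y)=y+\tilde h_i(y)e_n .$$
Then $\ell^{-1}|\tilde h_i|+|\nabla\tilde h_i|\le C\delta$. Hence $\Theta_i$ is a diffeomorphism, $B_{9\ell}(x_i)\subset\Theta_i(Q)\subset B_{20\ell}(x_i)$, and the two halves of $Q$ are mapped into the two phases. Plancherel's theorem and the Gagliardo-Nirenberg inequality on $\R^n$ give, for $1\le j\le k\le4$,
\begin{equation}\label{GNh}
\|\nabla^{k+1}\tilde h_i\|_2\simeq\|h_i\|_{\dot H^{k+1/2}},\qquad
\|\nabla^{j+1}\tilde h_i\|_{2k/j}\le C\delta^{1-j/k}\|\nabla^{k+1}\tilde h_i\|_2^{j/k}.
\end{equation}
The normal has the smooth extension
$$\tilde\nu=\sum_i\zeta_i^2\,\frac{(-\nabla'\tilde h_i,1)}{(1+|\nabla'\tilde h_i|^2)^{1/2}}\circ\Theta_i^{-1},\qquad|\tilde\nu|\le1,$$
each summand being written in its own frame. The surface gradient $\nabla_\Gamma=(\partial^\Gamma_1,\dots,\partial^\Gamma_n)$ acts on Cartesian components. For $k=2,3,4$ let
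$$W_k=\int_\Gamma|\nabla_\Gamma^{k-1}\nu|^2,\qquad G_k^2=\sum_i\|h_i\|^2_{\dot H^{k+1/2}},\qquad\|\Gamma\|_{H^k}=\max_i\|h_i\|_{H^k}.$$
The charts are chosen anew at every time. Only quantities independent of this choice, such as $W_k$, will be differentiated or integrated in time.

\begin{lemma}\label{geom}
{\rm(a)} $\|\nabla\tilde\nu\|_{2k}^{2k}\le C\delta^2G_k^2+K$.

{\rm(b)} $\|\nabla\tilde\nu\|_3^3\le CW_2+K$ and $\|\nabla\tilde\nu\|_2^4\le K(1+W_2)$.

{\rm(c)} $W_k^{(2k-1)/(2k-2)}\le KG_k^2$.

{\rm(d)} $\|\Gamma\|_{H^k}$ is bounded in terms of $r$ and $W_2+\dots+W_k$.
\end{lemma}

\begin{proof}
We have $\|\nabla\tilde\nu\|_q^q\le C\sum\|\nabla^2\tilde h_i\|_q^q+K$, so (a) follows from \eqref{GNh}.

For (b), note that $\sum\|\nabla^2h_i\|_2^2\le CW_2+K$ and $\|\nabla^2\tilde h_i\|_2^2\le C\|\nabla h_i\|_2\|\nabla^2h_i\|_2$. With the maximal function $\cM$ we also have
$$|\nabla^2\tilde h_i(y)|\le C\min\{\delta/|y_n|,\ \cM(\nabla^2h_i)(y')\}.$$
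Integrating first in $y_n$ gives $\|\nabla^2\tilde h_i\|_3^3\le C\delta\|\nabla^2h_i\|_2^2$.

By the chain rule, $|\nabla_\Gamma^{k-1}\nu|$ is bounded by a sum of products $\prod|\nabla^{j_l+1}h_i|$ with $j_l\ge1$ and $\sum j_l=k-1$. Since $|\nabla h_i|\le C$, the Gagliardo-Nirenberg inequality gives $W_k\le C\sum\|\nabla^kh_i\|_2^2$. Interpolation between $\dot H^1$ and $\dot H^{k+1/2}$ yields (c).

Conversely, $|\nabla^k\gamma_i|$ is bounded by products $\prod|\nabla_\Gamma^{j_l}\nu|$ with $\sum j_l=k-1\le3$. Now (d) follows from $H^1(Q')\subset L_6(Q')$.
\end{proof}

Surface integrals can be moved into the bulk by the identity
\begin{equation}\label{bulk}
\int_\Gamma g\,\partial_j^\Gamma\phi=\sum_l\int_{\Omega_1}\big(\partial_l(g\tilde\nu_l)\,\partial_j\phi-\partial_j(g\tilde\nu_l)\,\partial_l\phi\big),
\end{equation}
which is a consequence of the divergence theorem. In particular $\sigma\int_\Gamma\dv_\Gamma\phi=\int_\Omega F_0:\nabla\phi$ with $|F_0|\le C|\nabla\tilde\nu|$. Thus for $\phi$ vanishing on $\partial\Omega$,
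\begin{equation}\label{weak}
\int_\Omega\rho a\cdot\phi+\int_\Omega S(u,\pi):\nabla\phi=-\sigma\int_\Gamma\dv_\Gamma\phi=-\int_\Omega F_0:\nabla\phi .
\end{equation}

\section{The Stationary Problem}

In this section \eqref{weak} is regarded as a Stokes system with given $a$. It is essential that the constants in front of $\nabla\tilde\nu$ do not depend on $r$.

\begin{proposition}\label{stat}
We have
\begin{align}
\|\nabla u\|_4^4&\le C\|\nabla\tilde\nu\|_4^4+K(1+\|u\|_s)^2\|a\|_m^2+K(1+W_2),\label{L4}\\
\|\nabla u\|_6+\|\pi\|_6&\le C\|\nabla\tilde\nu\|_6+K(1+\|a\|_2).\label{L6}
\end{align}
\end{proposition}

The proof occupies the rest of the section. Functions on $\Omega$ are extended by zero.

\subsection{The Pressure}
Bogovskii's operator $\cB$ on the fixed domain $\Omega$ is a right inverse of the divergence on functions of mean zero. For all $1<q<\infty$ it is bounded from $L_q$ to $\mathring W^1_q$ and from $(W^1_{q'})^*$ to $L_q$; see \cite{GHH}. Taking $\phi=\cB e$ in \eqref{weak} gives
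\begin{equation}\label{pq}
\|\pi\|_q\le C(\|\nabla u\|_q+\|\nabla\tilde\nu\|_q+\|a\|_2),\qquad q\in\{2,6\}.
\end{equation}
Suppose that $e$ and $g$ are bounded, vanish outside $\Omega$, and satisfy $e=\dv g$ in $\R^n$. Then the same test function gives
\begin{equation}\label{pair}
\Big|\int_\Omega\pi e\Big|\le C(\|\nabla u\|_q+\|\nabla\tilde\nu\|_q)\|e\|_{q'}+C_l\|a\|_l\|g\|_{l'},
\end{equation}
for $q\in\{3,4\}$ and $2\le l<\infty$.

\subsection{Bent Interfaces}
For a ball $B$ write $[f]_{q,B}=(|B|^{-1}\int_B|f|^q)^{1/q}$.

\begin{lemma}\label{local}
Let $q\in\{4,6\}$ and $q_*=nq/(n+q)$. Suppose that $(w,\varpi)\in\mathring W^1_q\times L_q$ solves $-\dv S(w,\varpi)=f+\dv F$ and $\dv w=0$ in $\cD'(\Omega)$. There is $\lambda_0\ge1/K$ such that every ball $B$ with center in $\Omega$ and radius $\lambda\le\lambda_0$ satisfies
$$[\nabla w]_{q,B}\le C\Big([F]_{q,8B}+\lambda[f]_{q_*,8B}+\lambda^{-1}\inf_{w_0\in\R^n}[w-w_0]_{2,8B}\Big).$$
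\end{lemma}

\begin{proof}
Consider a Stokes system with right-hand side $\dv F$ whose coefficients are bounded, strongly elliptic, and depend only on $y_n$. By \cite[Theorem 2.1]{DK}, its solutions in $W^1_q\times L_q$ on $\R^n$, or on $\{y_n>0\}$ with zero boundary values, satisfy
\begin{equation}\label{DK}
\|\nabla w\|_q+\|\varpi\|_q\le C(\|F\|_q+\|\dv w\|_q).
\end{equation}
This covers our operator when the interface is a hyperplane. Indeed, with $\mu_*=\min\{\mu_1,\mu_2\}$,
$$\dv(2\mu E(w))=\dv\big(\mu\nabla w+(\mu-\mu_*)\nabla w^{\sf T}\big)+\mu_*\nabla\dv w,$$
and the first operator on the right is strongly elliptic. The shear $y\mapsto y+\gamma(y')e_n$ has Jacobian one, and it perturbs $F$ and $\dv w$ by at most $C\|\nabla\gamma\|_\infty(|\nabla w|+|\varpi|)$. Hence \eqref{DK} persists when the interface, or the boundary, is a graph of slope at most $c$. Choose $\lambda_0\le\ell$ so that $\partial\Omega$ is such a graph in balls of radius $10\lambda_0$.

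Rescale to $\lambda=1$ and assume first $2B\subset\Omega$. Subtract $w_0$ from $w$, and subtract from $\varpi$ its mean over $\frac32B$. Since $L_{q_*}\subset H^{-1}$, Caccioppoli's inequality for the Stokes system with measurable coefficients (\cite{GM}, \cite[Section 3]{DK}) gives
$$\|w\|_{H^1(\frac32B)}+\|\varpi\|_{L_2(\frac32B)}\le C\big(\|w\|_{L_2(2B)}+\|F\|_{L_2(2B)}+\|f\|_{L_{q_*}(2B)}\big).$$
Apply \eqref{DK} to $(\psi w,\psi\varpi)$, where $\psi\in C_c^\infty(\frac32B)$ equals one on $B$. The new terms in divergence form, and the new divergence, are bounded by $C|w|$, and $H^1\subset L_q$. The remaining force is $f_1=\psi f-(S(w,\varpi)+F)\nabla\psi$. We write it as $\dv\nabla\Delta^{-1}f_1$ and use $\|\nabla\Delta^{-1}f_1\|_q\le C\|f_1\|_{q_*}$, where $1<q_*\le2$. This proves the claim.

If $2B$ contains a point $x_0\in\partial\Omega$, argue in the same way on $B_3(x_0)\cap\Omega\subset B_6(x_0)\cap\Omega$, with $w_0=0$. Since $w$ vanishes on a fixed portion of $8B$, we have $[w]_{2,8B}\le C\inf_{w_0}[w-w_0]_{2,8B}$.
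\end{proof}

\subsection{General Geometries}
Summing over a covering by balls of radius $\lambda_0$ with bounded overlap, we get
\begin{equation}\label{global}
\|\nabla w\|_q\le C\|F\|_q+K(\|f\|_2+\|w\|_2).
\end{equation}
With $w=u$ and \eqref{pq} this proves \eqref{L6}.

To prove \eqref{L4}, let $v$ be the weak solution for $f=0$ and $F=F_0$. It lies in $W^1_4$ because $\Gamma$ is smooth. The energy estimate, \eqref{global} and Lemma \ref{geom}(b) give
$$\|\nabla v\|_4^4\le C\|F_0\|_4^4+K\|F_0\|_2^4\le C\|\nabla\tilde\nu\|_4^4+K(1+W_2).$$
The difference $w=u-v$ solves the problem with $f=-\rho a$ and $F=0$. Take $q=4$, so that $q_*<2$. For $x\in\Omega$ and $B=B_\lambda(x)$ put
$$\alpha=\lambda^{-1}[\chi_\Omega+|u|]_{2,8B},\qquad\beta=\lambda[a]_{q_*,8B}.$$
For small $\lambda$ we have $\alpha>\beta$. If $\alpha=\beta$ for some $\lambda\le\lambda_0$, fix such a radius. Otherwise take $\lambda=\lambda_0$, and then $\beta<\alpha\le K$. In both cases $(\alpha+\beta)^4\le16\alpha^2\beta^2+K$.

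Let $\cM_qf(y)=\sup_{B\ni y}[f]_{q,B}$. By Lemma \ref{local} and Poincar\'e's inequality for $v$, at every point of the chosen ball $B$,
$$[\nabla w]_{4,B}^4\le C\big(\cM_2(\chi_\Omega+|u|)\big)^2(\cM_{q_*}a)^2+C(\cM_2\nabla v)^4+K.$$
Vitali's lemma provides chosen balls $B_j$ which cover $\Omega$ and for which the $\frac15B_j$ are disjoint. Integrate the last inequality over $\frac15B_j$ and sum. Since $s>2$ and $m>q_*$, H\"older's inequality and the maximal theorem give
$$\|\nabla w\|_4^4\le K(1+\|u\|_s)^2\|a\|_m^2+C\|\nabla v\|_4^4+K .$$
This completes the proof of Proposition \ref{stat}.

\section{The Curvature Functionals}\label{sect-curv}

Let $T_k^2=\int(|\nabla^ku|^2+|\nabla^{k-1}\pi|^2)$. The integral is taken over $\Omega\setminus\Gamma$ if $k=2,3$, and over $\{0<{\rm dist}(\cdot,\Gamma)<r/2\}$ if $k=4$. The symbol $\cR_k$ stands for any expression of the form
\begin{align*}
\cR_2&=C\|\nabla u\|_4^4+K(1+\|a\|_2^2+\|\pi\|_2^2),\\
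\cR_k&=C(\|\nabla u\|_{2k}^{2k}+\|\pi\|_{2k}^{2k})+K(1+\|a\|^2_{H^{k-2}}),\qquad k=3,4 .
\end{align*}
The next result expresses the smoothing effect of surface tension.

\begin{proposition}\label{curv}
For $k=2,3,4$,
$$W_k'+c(T_k^2+G_k^2)\le\cR_k,\qquad T_k^2\le CG_k^2+\cR_k .$$
\end{proposition}

\begin{proof}
Put $\Lambda=\nabla_\Gamma^{k-1}\nu$. On a surface transported by $u$ one has
\begin{equation}\label{kin}
\begin{gathered}
D_t\nu_j=-\nu\cdot\partial_j^\Gamma u,\qquad D_t\,d\Gamma=\dv_\Gamma u\,d\Gamma,\\
[D_t,\partial_j^\Gamma]=\sum_l\big(\nu_j\,\nu\cdot\partial_l^\Gamma u-\partial_j^\Gamma u_l\big)\partial_l^\Gamma .
\end{gathered}
\end{equation}
Therefore
\begin{equation}\label{Wprime}
\tfrac12W_k'=\int_\Gamma\Lambda:\Big(-\sum_l\nu_l\nabla_\Gamma^ku_l+Y_0\Big).
\end{equation}
Here $Y_0$ is a sum of products of components of $\nabla_\Gamma^{j_0}u,\nabla_\Gamma^{j_1}\nu,\dots,\nabla_\Gamma^{j_d}\nu$, with coefficients polynomial in $\nu$, where $d\ge1$, all $j_l\ge1$, and $\sum j_l=k$.

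Only \eqref{Wprime} and the stationary equations with force $f=-\rho a$ will be used. These equations are invariant under the change to $u(\ell x)$, $\ell\pi(\ell x)$, $\ell^2f(\ell x)$, $\Gamma/\ell$. The integral in \eqref{Wprime}, $T_k^2$, $G_k^2$, $\|\nabla u\|_{2k}^{2k}$ and $\|\pi\|_{2k}^{2k}$ are all multiplied by $\ell^{2k-n}$. So we may compute in the charts with $\ell=1$.

\medskip\noindent
{\bf Step 1.} \emph{Products.} Fix a chart, drop the index $i$, and put $U=u\circ\Theta$, $\Pi=\pi\circ\Theta$, $z=\zeta\circ\Theta$. Norms of $U$ and $\Pi$ refer to the two halves of $Q$. Let
$$N=1+\|U\|_{W^1_{2k}}+\|\Pi\|_{2k}\quad(k=3,4),\qquad N=1+\|U\|_{W^1_4}+\|\Pi\|_2^{1/2}\quad(k=2),$$
$$M^k=N^k+\|\nabla^kU\|_2+\|\nabla^{k-1}\Pi\|_2+\|\nabla^{k+1}\tilde h\|_{L_2(\R^n)},\qquad\omega=\delta^{1/4}+(N/M)^{1/3}\le2 .$$
A \emph{factor of weight $j$}, $1\le j\le k$, is a component of $\nabla^jU$, $\nabla^{j-1}\Pi$ or $\nabla^{j+1}\tilde h$. The components of $U$ and the constant $1$ also count as factors of weight one. Factors of weight $k$ have $L_2$-norm at most $M^k$. Factors $X$ of weight $j<k$ satisfy
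\begin{equation}\label{factor}
\|X\|_{2k/j}\le C\omega M^j .
\end{equation}
This follows from \eqref{GNh} and from the inequality
$$\|\nabla^{j-1}g\|_{2k/j}\le C\|g\|_{2k}^{\frac{k-j}{k-1}}\big(\|\nabla^{k-1}g\|_2+\|g\|_{2k}\big)^{\frac{j-1}{k-1}},\qquad g=\nabla U,\ \Pi .$$
The one exception to \eqref{factor} is $X=\Pi$ when $k=2$. In that case $\Pi$ will occur only in the product $1\cdot\Pi$, for which $\|\Pi\|_2\le N^2\le\omega M^2$.

A \emph{term of weight $j$} is a product of factors of total weight $j$, multiplied by a coefficient $b(y,\tilde h,\nabla\tilde h)$, where $b$ and its derivatives are bounded by $C$. The function $z$ is such a coefficient. A term is \emph{negligible} if it has at least two factors or if $|b|\le C\delta$. Inserting factors $1$ turns a term into a negligible term of any higher weight. We write $X\equiv Y$ if $X-Y$ is a sum of negligible terms of the weight in question. Differentiation preserves this relation and raises the weight by one. By \eqref{factor}, H\"older's inequality and the trace theorem,
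\begin{equation}\label{negl}
\begin{aligned}
\|X\|_{L_2(Q)}&\le C\omega M^k&&\text{if $X\equiv0$ in weight $k$},\\
\|X\|_{H^{1/2}(Q')}&\le C\omega M^k&&\text{if $X\equiv0$ in weight $k-1$}.
\end{aligned}
\end{equation}
Since $|\tilde h|+|\nabla\tilde h|\le C\delta$, the chain and product rules give, in weight $k$,
\begin{equation}\label{cong}
\begin{gathered}
(\nabla^ku)\circ\Theta\equiv\nabla^kU,\qquad(\nabla^{k-1}\pi)\circ\Theta\equiv\nabla^{k-1}\Pi,\\
\nabla^k(zU)\equiv z\nabla^kU,\quad\nabla^{k-1}(z\Pi)\equiv z\nabla^{k-1}\Pi,\quad\nabla^{k+1}(z\tilde h)\equiv z\nabla^{k+1}\tilde h .
\end{gathered}
\end{equation}
Expressions on $Q'$ are extended to $Q$ by replacing $h$ with $\tilde h$, and tangential tensors are completed by zeros. Then, in weight $k-1$,
\begin{equation}\label{congL}
\Lambda\circ\Theta\equiv-\nabla'^kh,\qquad z\,\Lambda\circ\Theta\equiv-\nabla'^k(zh).
\end{equation}

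\noindent
{\bf Step 2.} \emph{The localized problem.} By \eqref{cong},
$$\nabla^{k-2}\big(-\mu\Delta(zU)+\nabla(z\Pi)\big)\equiv z(\nabla^{k-2}f)\circ\Theta,\qquad\nabla^{k-1}\dv(zU)\equiv0 .$$
The stress condition says that $\jump{\mu E(u)}\nu$ is normal and that $\jump\pi=\sigma H+2\jump{\mu E(u)}\nu\cdot\nu$. Hence
$$-\jump{S(U,\Pi)}e_n=\sigma(\Delta'h)e_n+b_1\jump{\mu\nabla U}+b_2\nabla^2\tilde h,\qquad|b_1|+|b_2|\le C\delta ;$$
the error contains no pressure. Consequently $-\jump{S(zU,z\Pi)}e_n=\sigma\Delta'(zh)e_n+\jump g$, where $g$ has compact support in $Q$ and $\nabla^{k-1}g\equiv0$ in weight $k$. By the trace theorem, $\|\jump g\|_{\dot H^{k-3/2}}\le C\omega M^k$. Put
$$A=\|zh\|_{\dot H^{k+1/2}},\qquad R=\omega M^k+\|\nabla^{k-2}f\|_{L_2(\Theta(Q))}.$$
Lemma \ref{flat} with $g_0=\sigma\Delta'(zh)$, together with \eqref{cong} and Plancherel's theorem, yields
\begin{gather}
\|\zeta\nabla^ku\|_2+\|\zeta\nabla^{k-1}\pi\|_2\le C(A+R),\label{ell}\\
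\int_{Q'}\nabla'^k(zh):\nabla'^k(zU_n)\le-\frac{\sigma}{2(\mu_1+\mu_2)}A^2+CAR .\label{gard}
\end{gather}

\noindent
{\bf Step 3.} \emph{The time derivative.} Insert $\sum\zeta_i^2=1$ in \eqref{Wprime}. The contribution of our chart is
$$\int_{Q'}(z\Lambda\circ\Theta):\big(-b(\nabla h)\nabla'^k(zU)+Y\big),$$
where $b(0)\nabla'^k(zU)=\nabla'^k(zU_n)$. The function $Y$ is a sum of terms of weight $k$ with at least two factors, none involving $\Pi$.

Write the integral containing $Y$ as the integral of $-\partial_n((z\Lambda\circ\Theta):Y)$ over the upper half of $Q$. The integrand consists of terms of weight $2k$ with at least three factors, each of weight at most $k$. By \eqref{factor} this integral is at most $C\omega M^{2k}$.

In the other integral we move $b$ to the first factor, and use \eqref{congL}, \eqref{negl} and
$$\|\nabla'^k(zU)\|_{\dot H^{-1/2}(\R^{n-1})}\le C\|\nabla^k(zU)\|_2\le CM^k.$$
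It follows that this integral differs from the left side of \eqref{gard} by at most $C\omega M^{2k}$. Summing over the charts, with $J=\sum\omega_iM_i^{2k}$, we obtain
\begin{equation}\label{I}
W_k'+c\sum A_i^2\le CJ+\cR_k .
\end{equation}

\noindent
{\bf Step 4.} \emph{Absorption.} The boundedness of the extension operator, \eqref{congL} and \eqref{negl} give
\begin{gather*}
\|h_i\|_{\dot H^{k+1/2}}\le C\big(1+\|\nabla'^kh_i\|_{H^{1/2}(Q')}\big)\le C\|\Lambda\circ\Theta_i\|_{H^{1/2}(Q')}+C\omega_iM_i^k,\\
\|(\zeta_j\Lambda)\circ\Theta_j\|_{H^{1/2}(Q')}\le CA_j+C\omega_jM_j^k .
\end{gather*}
Now $\Lambda=\sum_j\zeta_j(\zeta_j\Lambda)$, each chart meets at most $C$ others, and $H^{1/2}$ is invariant under bi-Lipschitz maps and Lipschitz multipliers. Hence $G_k^2\le C\sum A_i^2+CJ$.

The part of $T_k^2$ within distance $\ell$ of $\Gamma$ is estimated by \eqref{ell}. The rest is at most $K(\|a\|^2_{H^{k-2}}+\|u\|_{H^1}^2+\|\pi\|_2^2)\le\cR_k$, by the local estimates for the ordinary Stokes system \cite[Chapter IV]{Ga}; these are needed up to $\partial\Omega\in C^3$ only for $k\le3$. Since $K\|u\|_{2k}^{2k}\le\|\nabla u\|_{2k}^{2k}+K'\|u\|_2^{2k}$, we also have $\sum N_i^{2k}\le\cR_k$. Using the first line of \eqref{cong} to bound $M_i$, we arrive at
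\begin{equation}\label{II}
T_k^2+G_k^2+\sum M_i^{2k}\le C\sum A_i^2+CJ+\cR_k .
\end{equation}
The trace theorem and the last relation in \eqref{cong} give
\begin{equation}\label{III}
\sum A_i^2\le CG_k^2+CJ .
\end{equation}
Finally, by Young's inequality, $J\le(\delta^{1/4}+\ve)\sum M_i^{2k}+C_\ve\sum N_i^{2k}$. For $\delta,\ve\le c$ the first sum can be absorbed. The first assertion then follows from \eqref{I} and \eqref{II}, and the second from \eqref{II} and \eqref{III}.
\end{proof}

\section{The A Priori Estimate}

The bounds in this section depend on the initial state only through its energy.

\begin{theorem}\label{apriori}
There is $\delta>0$, depending only on $\Omega,\rho_j,\mu_j,\sigma$, with the following property. Let $s\in(n,\infty]$, $0<\tau\le1$, and $I=[t_0,t_0+\tau]\subset(0,t_*)$. Assume that $\Gamma(t)$ is $(\delta,r)$-flat for $t\in I$ and that $\int_I\|u\|_s^\kappa\,dt\le\Upsilon$. Then
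\begin{gather}
\int_{t_0+\tau/3}^{t_0+\tau}\big(\|\nabla a\|_2^2+\|\nabla u\|_4^4\big)\,dt\le K\tau^{-3},\label{smooth}\\
\|u(t_0+\tau)\|_{H^3}+\|\Gamma(t_0+\tau)\|_{H^4}\le K_\tau .\label{top}
\end{gather}
Here $K$ may depend also on $\Upsilon$, and $K_\tau$ on $\Upsilon$ and $\tau$.
\end{theorem}

\begin{proof}
We use the convention $(\nabla u)_{ij}=\partial_ju_i$, so that $D_t\nabla\phi=\nabla D_t\phi-\nabla\phi\nabla u$. Differentiate the first identity in \eqref{weak} in time, for test functions with $D_t\phi=0$. Since $\rho$, $\mu$ and the volume are transported, this gives
\begin{equation}\label{diff}
\int_\Omega\rho\dot a\cdot\phi+\int_\Omega\big(S(a,\dot\pi)+F_2\big):\nabla\phi+\fq(u,\phi)=0,
\end{equation}
where
$$F_2=-\mu\big((\nabla u)^2+(\nabla u^{\sf T})^2\big)-2\mu E(u)\nabla u^{\sf T}+\pi\nabla u^{\sf T}.$$
By \eqref{kin}, $\fq(u,\phi)$ is the integral over $\Gamma$ of a bilinear form in $\nabla_\Gamma u$ and $\nabla_\Gamma\phi$ with coefficients polynomial in $\nu$. By \eqref{bulk}, $\fq(u,\phi)=\int_\Omega F_1:\nabla\phi$. Here $F_1=0$ in $\Omega_2$, and in $\Omega_1$ its entries are sums of first derivatives of expressions $b(\tilde\nu)\nabla u$ with polynomial $b$. In particular \eqref{diff} extends to all $\phi\in H^1_0$. We also have
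\begin{equation}\label{diva}
\dv a=\tr(\nabla u)^2,\qquad D_t\dv a=2\tr(\nabla a\nabla u)-2\tr(\nabla u)^3,
\end{equation}
where $\tr(\nabla u)^j$ is the trace of the matrix power. Let $I_j=[t_0+j\tau/6,t_0+\tau]$.

\medskip\noindent
{\bf Step 1.} \emph{The acceleration in $L_2$.} Put
\begin{gather*}
L=\|\nabla u\|_4+\|\nabla\tilde\nu\|_4,\qquad P=\|\nabla u\|_3^3+\|u\|_6^6,\\
\cN=(1+\|u\|_s)^2\big(\|a\|_m^2+\||u|^3\|_m^2\big),\\
\cD=1+\|\nabla a\|_2^2+T_2^2+G_2^2+L^4+\|u\|_8^8 .
\end{gather*}
Take $\phi=a$ in \eqref{diff}, and use \eqref{diva}, Korn's inequality and $\|F_1\|_2\le C(T_2+L^2)$. This gives
\begin{multline*}
\frac d{dt}\int_\Omega\Big(\frac\rho2|a|^2-\pi\dv a\Big)+c\|\nabla a\|_2^2\\
\le C(T_2+L^2)\|\nabla a\|_2+\int_\Omega\pi\big(2\tr(\nabla u)^3-3\tr(\nabla a\nabla u)\big).
\end{multline*}
Because $\dv u=0$, the following identities hold in $\cD'(\R^n)$, as one sees by mollifying $u$ and $a$:
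\begin{gather*}
\tr(\nabla u)^2=\dv(\nabla u\,u),\qquad\tr(\nabla a\nabla u)=\dv(\nabla a\,u-u\dv a),\\
\tr(\nabla u)^3=\dv\big((\nabla u)^2u-\tfrac12u\tr(\nabla u)^2\big).
\end{gather*}
By \eqref{pair} with $q=4$ and $l=m$, the pressure integral on the right is at most
$(CL^2+K\|u\|_s\|a\|_m)(L^2+\|\nabla a\|_2)$. Therefore
\begin{equation}\label{acc}
\frac d{dt}\int_\Omega\Big(\frac\rho2|a|^2-\pi\dv a\Big)+c\|\nabla a\|_2^2\le C(T_2^2+L^4)+K\cN .
\end{equation}
By \eqref{pair} with $q=3$ and $l=2$, and by Lemma \ref{geom}(b),
\begin{equation}\label{corr}
\begin{aligned}
\Big|\int_\Omega\pi\dv a\Big|&\le C(\|\nabla u\|_3+\|\nabla\tilde\nu\|_3)\|\nabla u\|_3^2+C\|a\|_2\|u\|_6\|\nabla u\|_3\\
&\le\frac14\int_\Omega\rho|a|^2+C(P+W_2)+K .
\end{aligned}
\end{equation}
H\"older's inequality gives $\int|u|^5|a|+\|u\|_8^8\le2\cN$. Differentiating $P$ along the flow, we thus find
\begin{equation}\label{Pprime}
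P'\le C(L^2\|\nabla a\|_2+L^4+\cN).
\end{equation}

Now define
$$\cF=\int_\Omega\Big(\frac\rho2|a|^2-\pi\dv a\Big)+C_1(P+W_2)+K_1 .$$
By \eqref{corr}, for large $C_1$ and $K_1$ this is comparable to $1+\|a\|_2^2+P+W_2$, up to constants $K$. By \eqref{pq} and Lemma \ref{geom}(b), $\cR_2\le CL^4+K\cF$. We take $C_1$ so large that the dissipation from Proposition \ref{curv} also dominates the term $CT_2^2$ in \eqref{acc}. Together with \eqref{Pprime} this gives
$$\cF'+c\cD\le CL^4+K(\cN+\cF).$$
By \eqref{L4} and Lemma \ref{geom}(a), $L^4\le C\delta^2G_2^2+K(\cN+\cF)$. So for $\delta\le c$ the term $CL^4$ can be absorbed.

For $g\in H^1_0$ we have $\|g\|_m\le K\|g\|_2^{1-n/s}\|\nabla g\|_2^{n/s}$. Apply this to $a$ and to $|u|^3$, noting that $\|\nabla|u|^3\|_2^2\le C(\|u\|_8^8+L^4)$. We get $\cN\le K(1+\|u\|_s)^2\cF^{1-n/s}\cD^{n/s}$, and Young's inequality leads to
\begin{equation}\label{key}
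\cF'+c\cD\le K(1+\|u\|_s)^\kappa\cF .
\end{equation}

Next we show $\cF\le K\cD^{3/4}$. For $P$ this is H\"older's inequality, and for $W_2$ it follows from Lemma \ref{geom}(c). Taking $\phi=a$ in \eqref{weak} and using \eqref{corr} gives
$$\|a\|_2^2\le CL\|\nabla a\|_2+C(P+W_2)+K\le K\cD^{3/4}.$$
Hence $(\cF^{-1/3})'\ge K^{-1}-K(1+\|u\|_s)^\kappa\cF^{-1/3}$, which implies $\cF(t)\le K(t-t_0)^{-3}$ on $I$. Integration of \eqref{key} now shows
\begin{equation}\label{step1}
\sup_{I_1}\big(\|a\|_2^2+W_2\big)+\int_{I_1}\big(\|\nabla a\|_2^2+\|\nabla u\|_4^4\big)\le K\tau^{-3}.
\end{equation}
This proves \eqref{smooth}. In the remaining steps $K$ may depend on $\tau$.

\medskip\noindent
{\bf Step 2.} \emph{The interface in $H^3$.} We use an elementary fact. If $y,g\ge0$, $\alpha,\beta>0$ and $y'+\alpha y^{1+\beta}\le g$ on $[t_1,t]$, then
\begin{equation}\label{ode}
y(t)\le\int_{t_1}^tg+\big(\alpha\beta(t-t_1)\big)^{-1/\beta}.
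\end{equation}
Indeed, $y-\int_{t_1}^{\,\cdot}g$ satisfies the inequality with $g=0$ wherever it is positive.

On $I_1$, \eqref{L6} and Lemma \ref{geom}(a) give $\cR_3\le C\delta^2G_3^2+K(1+\|\nabla a\|_2^2)$. For $\delta\le c$, Proposition \ref{curv} and Lemma \ref{geom}(c) therefore yield
$$W_3'+cT_3^2+K^{-1}W_3^{5/4}\le K(1+\|\nabla a\|_2^2).$$
By \eqref{step1} and \eqref{ode}, $W_3\le K$ on $I_2$, and then $\int_{I_2}T_3^2\le K$. Thus $\|\Gamma\|_{H^3}+G_2\le K$ on $I_2$. This bounds $\nabla^2\tilde h_i$ and $\nabla\tilde\nu$ in $H^1\subset L_6$. Using \eqref{L6}, and then the second assertion of Proposition \ref{curv} with $k=2$, we obtain
\begin{equation}\label{step2}
\sup_{I_2}\big(\|u\|_{H^2}+\|\pi\|_{H^1}\big)+\int_{I_2}\theta^2\le K,\qquad\theta:=1+\|u\|_{H^3}+\|\pi\|_{H^2}.
\end{equation}
Here and below we use that the phases are uniformly Lipschitz, so that Sobolev and trace inequalities hold with constants $K$. In particular $\|\nabla u\|_\infty+\|\pi\|_\infty\le K\theta$.

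\medskip\noindent
{\bf Step 3.} \emph{The acceleration in $H^1$.} On $I_2$ put
$$X=\|\dot a\|_2,\qquad Y=1+\|\nabla a\|_2,\qquad Z=1+\|a\|_{H^2}+\|\dot\pi\|_{H^1},\qquad F=F_1+F_2.$$
Since $H^2$ is an algebra and $\|\tilde\nu\|_{H^2}\le K$, \eqref{step2} implies
$$\|F\|_2\le K,\qquad\|F\|_{H^1}+\|\dv a\|_{H^1}\le K\theta .$$
The function $\dot\pi$ has mean zero, so testing \eqref{diff} with $\cB\dot\pi$ gives $\|\dot\pi\|_2\le K(X+Y)$.

By \eqref{diff}, $-\dv S(a,\dot\pi)=\dv F-\rho\dot a$ in the phases and $-\jump{S(a,\dot\pi)}\nu=\jump F\nu$ on $\Gamma$. Apply Lemma \ref{flat} with $k=2$ and $g_0=0$ to $(\zeta_ia,\zeta_i\dot\pi)\circ\Theta_i$, and the ordinary Stokes estimates away from $\Gamma$. After summation, the errors of highest order are at most $C\delta Z$. The other errors are $L_2$-norms of products of $K(1+|\nabla^2\tilde h_i|)$, which is bounded in $L_6(Q)$, with $a$, $\nabla a$, $\dot\pi$ or $F$. They are at most $K(\|a\|_{W^1_3}+\|\dot\pi\|_3+\theta)$. Interpolating $L_3$ between $L_2$ and $H^1$, we conclude
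\begin{equation}\label{Z}
Z\le K(X+Y+\theta).
\end{equation}

Now take $\phi=\dot a$ in \eqref{diff}, and let
$$\cG=\int_\Omega\big(\mu|E(a)|^2+F_2:\nabla a\big)+\fq(u,a)+K_2 .$$
Since $\|F\|_2\le K$, we have $K^{-1}Y^2\le\cG\le KY^2$ for large $K_2$. The commutation rules give
\begin{align*}
\cG'+\int_\Omega\rho|\dot a|^2\le{}&C\int_\Omega\Big(|\nabla u|(|\nabla a|+|F_2|)+|D_tF_2|\Big)|\nabla a|+\int_\Omega|\dot\pi||\dv\dot a|\\
&+C\int_\Gamma\big(|\nabla_\Gamma a|^2+|\nabla_\Gamma u|^2|\nabla_\Gamma a|\big).
\end{align*}
From \eqref{diva} and the definition of $F_2$,
\begin{gather*}
|\dv\dot a|\le C(|\nabla u||\nabla a|+|\nabla u|^3),\\
|D_tF_2|\le C(|\nabla u|+|\pi|)(|\nabla a|+|\nabla u|^2)+C|\dot\pi||\nabla u| .
\end{gather*}
Hence the bulk integrals are at most $K\theta YZ$. The surface integral is at most $KYZ$, because $\|\nabla a\|^2_{L_2(\Gamma)}\le KYZ$ and $\|\nabla u\|_{L_4(\Gamma)}\le K\|u\|_{H^2}$. With \eqref{Z} we get
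$$\cG'+cX^2\le K\theta^2\cG .$$
By \eqref{step1} there is a time in $I_2\setminus I_3$ at which $\cG\le K$. Gronwall's lemma, \eqref{step2} and \eqref{Z} then give
\begin{equation}\label{step3}
\sup_{I_3}\|a\|_{H^1}+\int_{I_3}\|a\|^2_{H^2}\le K .
\end{equation}

\noindent
{\bf Step 4.} \emph{Conclusion.} Interpolation between $L_6$ and $L_\infty$ gives $\|\nabla u\|_8^8+\|\pi\|_8^8\le K\theta^2$. So on $I_3$, by Proposition \ref{curv} and Lemma \ref{geom}(c),
$$W_4'+K^{-1}W_4^{7/6}\le K(\theta^2+\|a\|^2_{H^2}).$$
By \eqref{ode}, \eqref{step2} and \eqref{step3}, $W_4\le K$ at time $t_0+\tau$. At this time $\|\Gamma\|_{H^4}$, $G_3$ and $\cR_3$ are therefore bounded. The second assertion of Proposition \ref{curv} gives $T_3\le K$, and \eqref{top} follows.
\end{proof}

\section{Global Existence and Convergence}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$. There is $\delta>0$, depending only on $\Omega,\rho_j,\mu_j,\sigma$, such that the following holds for every $p>n+2$ and every solution $(u,\Gamma)$ of \eqref{NS} in $\cPM$, with maximal interval $[0,t_*)$.

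{\rm(a)} Suppose that for some $r>0$ and $t_1<t_*$ the interface is $(\delta,r)$-flat on $[t_1,t_*)$. If $n=2$, then $t_*=\infty$. If $n=3$, then $t_*=\infty$ or
$$\int_0^{t_*}\|u(t)\|_s^\kappa\,dt=\infty\quad\text{for all }s\in(3,\infty],\quad\frac2\kappa+\frac3s=1 .$$

{\rm(b)} Suppose that $t_*=\infty$, and that there are $r,\tau>0$ and $t_j\to\infty$ such that the interface is $(\delta,r)$-flat on each interval $[t_j,t_j+\tau]$. Then $(u(t),\Gamma(t))$ converges in $\cPM$, at an exponential rate, to an equilibrium in $\cE$. Conversely, if a solution converges in $\cPM$ to a point of $\cE$, its interface is $(\delta,r)$-flat on $[0,\infty)$ for some $r>0$.
\end{theorem}

\begin{proof}
Let $\delta$ be as in Theorem \ref{apriori}. Since $H^4(\R^{n-1})\subset BC^2$, interfaces which are $(\delta,r)$-flat and bounded in $H^4$ satisfy a uniform ball condition. So (S2) applies to any family of such states obeying \eqref{top}. If $n=2$, then (S1) and Ladyzhenskaya's inequality give
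\begin{equation}\label{lady}
\int_0^{t_*}\|u\|_4^4\le C\sup_t\|u\|_2^2\int_0^{t_*}\|\nabla u\|_2^2\le K,
\end{equation}
which is the Serrin bound for $s=\kappa=4$.

\medskip\noindent
1. Suppose in (a) that $t_*<\infty$ and that one Serrin integral is finite. Apply Theorem \ref{apriori} on $[t-\tau,t]$, with a fixed small $\tau$ and all $t$ near $t_*$. By (S2) the solution continues beyond $t_*$, a contradiction. In view of \eqref{lady} this proves (a).

\medskip\noindent
2. For (b) we may assume $\tau\le1$. By (S2) and (S3) it suffices to obtain \eqref{top}, with a uniform bound, at a sequence of times tending to infinity. For $n=2$ this follows from \eqref{lady} and Theorem \ref{apriori}.

Let $n=3$ and $y=\|\nabla u\|_2^2\in L_1(0,\infty)$. Fix $\ve\in(0,1)$, to be chosen below, and let $j$ be so large that $t_j>0$ and $\int_{t_j}^\infty y\le\ve\tau/2$. The function $t\mapsto\int_{t_j}^ty-\ve(t-t_j)$ attains its maximum over $[t_j,\infty)$ at some $t_j'\le t_j+\tau/2$. Shift time so that $t_j'=0$. Then the interface is $(\delta,r)$-flat on $[0,\tau/2]$, and
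\begin{equation}\label{good}
\int_0^ty\le\ve t\qquad\text{for all }t>0 .
\end{equation}

The function $\psi(t)=\int_{t/4}^ty^2$ is continuous and vanishes at $0$. Assume that $\psi\le1$ on $[0,T]$, where $0<T\le\tau/2$, and let $0<t\le T$. Since $\|u\|_6^4\le Cy^2$, Theorem \ref{apriori} applies on $[t/4,t]$ with $s=6$ and $\Upsilon=C$. It gives
$$\int_{t/2}^t\big(\|\nabla a\|_2^2+\|\nabla u\|_4^4\big)\le Kt^{-3},$$
with $K$ independent of $t$, $j$ and $\ve$. From $D_t\nabla u=\nabla a-(\nabla u)^2$ we get $|y'|\le2y^{1/2}(\|\nabla a\|_2+\|\nabla u\|_4^2)$. Hence, by \eqref{good},
$$y(t)\le\frac2t\int_{t/2}^ty+\int_{t/2}^t|y'|\le2\ve+K(\ve t)^{1/2}t^{-3/2}\le\frac{K\ve^{1/2}}t .$$
Using \eqref{good} once more, we find $\psi(T)\le4K\ve^{3/2}$. Choose $\ve$ so that this is at most $1/2$. By continuity, $\psi\le1$ on all of $[0,\tau/2]$. Theorem \ref{apriori} on $[\tau/8,\tau/2]$ now gives \eqref{top} at the times $t_j'+\tau/2$, uniformly in $j$.

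\medskip\noindent
3. A convergent orbit is relatively compact in $\cPM$. It therefore satisfies a uniform ball condition, which implies the converse in (b).
\end{proof}

As the ball condition implies flatness, hypothesis (i) of \cite[Theorem 7.1]{KPW} is superfluous in the following cases.

\begin{corollary}
Let a solution satisfy a uniform ball condition on $[0,t_*)$. Assume that $n=2$, or that $n=3$ and $t_*=\infty$. Then the solution is global, is bounded in $W_p^{2-2/p}\times W_p^{3-2/p}$, and converges exponentially to an equilibrium.
\end{corollary}

Flatness, unlike a curvature bound, is stable under maps which are Lipschitz close to the identity. This leads to a criterion involving the velocity alone.

\begin{corollary}
Let $n\in\{2,3\}$. If $t_*<\infty$, then
$$\int_0^{t_*}\|\nabla u(t)\|_\infty^{2n/(n+2)}\,dt=\infty .$$
\end{corollary}

\begin{proof}
Suppose that the integral is finite. Then $\nabla u\in L_1(0,t_*;L_\infty)$. Moreover $u\in L_2(0,t_*;L_\infty)$, because $\|u\|_\infty\le C\|u\|_2^{2/(n+2)}\|\nabla u\|_\infty^{n/(n+2)}$.

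Extend $u$ by zero. Given a small $\ve>0$, choose $t_1\in(0,t_*)$ such that the flow $X_t$ of $u$, started at $t_1$, satisfies ${\rm Lip}(X_t-{\rm id})\le\ve$ for $t_1\le t<t_*$. The smooth surface $\Gamma(t_1)$ is $(\ve,r)$-flat for some $r$. The map $X_t$ preserves $\Omega$, takes $\Omega_1(t_1)$ to $\Omega_1(t)$, and takes subgraphs of slope $\ve$ to subgraphs of slope $C\ve$. Also $X_t(B_r(x))\supset B_{r/2}(X_t(x))$. Hence $\Gamma(t)$ is $(C\ve,r/2)$-flat on $[t_1,t_*)$. For $C\ve\le\delta$ this contradicts Theorem \ref{main}(a).
\end{proof}

\begin{remark}
(i) Some geometric hypothesis is needed for convergence. If $\Omega_1(0)$ is connected and has larger volume than every ball in $\Omega$, the solution cannot converge to a point of $\cE$.

(ii) We do not prove that flatness persists. It may conceivably be lost through corners or oscillations on small scales, or through contact of the interface with itself or with $\partial\Omega$. Theorem \ref{main} says that in the plane its loss is the only obstruction to global existence and convergence.

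(iii) The theorem of \cite{KPW} holds in all dimensions. Our proof uses Sobolev embeddings valid for $n\le3$, and we make no claim for $n\ge4$.
\end{remark}

\section{Appendix: The Flat Transmission Problem}

Here $\mu=\mu_1$ for $y_n<0$ and $\mu=\mu_2$ for $y_n>0$, and $|D|=(-\Delta')^{1/2}$.

\begin{lemma}\label{flat}
Let $k\in\{2,3,4\}$. Let $(U,\Pi)$ have compact support, be smooth up to $\{y_n=0\}$ from both sides, and satisfy
\begin{gather*}
-\mu\Delta U+\nabla\Pi=f,\quad\dv U=d\qquad(y_n\ne0),\\
\jump U=0,\quad-\jump{S(U,\Pi)}e_n=g_0e_n+g\qquad(y_n=0).
\end{gather*}
With $R=\|\nabla^{k-2}f\|_2+\|\nabla^{k-1}d\|_2+\|g\|_{\dot H^{k-3/2}}$ we have
\begin{gather*}
\|\nabla^kU\|_2+\|\nabla^{k-1}\Pi\|_2\le C\big(R+\|g_0\|_{\dot H^{k-3/2}}\big),\\
\big\|2(\mu_1+\mu_2)|D|U_n(\cdot,0)-g_0\big\|_{\dot H^{k-3/2}}\le CR .
\end{gather*}
\end{lemma}

\begin{proof}
Take the Fourier transform in $y'$, and first let $|\xi|=1$ and $g_0=0$. On each half-line, $\hat f$ and $\hat d$ can be removed by extending them to $\R$ and solving the constant coefficient system there. The decaying solutions of the homogeneous system form an $n$-dimensional space on each half-line, and there are $2n$ transmission conditions. For zero data, multiplication by $\overline{\hat U}$ shows that the transformed symmetric gradient vanishes, whence $\hat U=0$ and $\hat\Pi=0$. So the problem is uniquely solvable, and uniformly in $|\xi|=1$,
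$$\|\hat U\|_{H^k}+\|\hat\Pi\|_{H^{k-1}}\le C\big(\|\hat f\|_{H^{k-2}}+\|\hat d\|_{H^{k-1}}+|\hat g|\big),$$
with norms on $\R\setminus\{0\}$. By scaling in $\xi$ and Plancherel's theorem, the part of the solution belonging to $(f,d,g)$ satisfies
$$\|\nabla^kU\|_2+\|\nabla^{k-1}\Pi\|_2+\|U(\cdot,0)\|_{\dot H^{k-1/2}}\le CR.$$
The part belonging to $g_0$ is, by direct substitution,
$$(\hat U',\hat U_n,\hat\Pi)=\frac{\hat g_0\,e^{-|\xi||y_n|}}{2(\mu_1+\mu_2)|\xi|}\big(-i\xi y_n,\ 1+|\xi||y_n|,\ 2\mu|\xi|\,{\rm sgn}\,y_n\big).$$
Both estimates follow.
\end{proof}

\end{document}
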